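\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[margin=30mm]{geometry}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}{Question}
\newtheorem{MainTheorem}{Theorem}

\newcommand{\Mon}{\mathfrak C}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}

\title{Countable models of fields with additional structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
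We prove that a countable complete theory which interprets an infinite field without parameters has infinitely many countable models. In particular, no expansion of a field has an Ehrenfeucht theory. The main ingredient is a zero-one law for small theories: each definable subset of an infinite field contains almost all or almost none of the $\ell^n$-th roots of unity, and the value of $n$ at which this is decided does not depend on the parameters of the set. The law produces a definable global type, and we use its Morley sequences to distinguish countable models.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complete first-order theory in a countable language, having infinite models, and let $I(T,\aleph_0)$ be the number of its countable models up to isomorphism. Recall that $T$ is an \emph{Ehrenfeucht theory} if $1<I(T,\aleph_0)<\aleph_0$. The classical examples are built from dense linear orders and trees; see the survey of Pillay and Tanovi\'c \cite{PT}. It is natural to ask which algebraic structures can carry such a theory. Ili\'c, Moconja and Tanovi\'c \cite{IMT} showed that groups can: they constructed an abelian group with additional structure whose theory is Ehrenfeucht. The corresponding problem for fields has, to our knowledge, remained open.

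Suppose that $T$ is the theory of an infinite field with additional structure. Earlier results give $I(T,\aleph_0)\geqslant\aleph_0$ in each of the following cases:
\begin{enumerate}[label=(K\arabic*)]
\item There is no additional structure. This follows from Wagner's theorem \cite{Wagner} that infinite fields with a small theory are algebraically closed.
\item $T$ is superstable (Lachlan \cite{Lachlan}) or supersimple (Kim \cite{Kim}).
\item The characteristic is zero and $T$ does not have the strict order property. Indeed, by Tanovi\'c \cite{Tan06}, Ehrenfeucht theories with infinite $\dcl(\emptyset)$ have that property.
\item $T$ is the elementary diagram of a countable structure (Tanovi\'c \cite{Tan11}).
\end{enumerate}
Our main theorem solves the problem with no assumption on the characteristic or on the additional structure.

\begin{MainTheorem}\label{Theorem_main}
If $T$ interprets an infinite field without parameters, then $I(T,\aleph_0)\geqslant\aleph_0$. In particular, no expansion of a field has an Ehrenfeucht theory.
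\end{MainTheorem}

The bound is attained by algebraically closed fields. Their countable models are distinguished by transcendence degree, but that invariant is of no use in general, since the underlying fields of all countable models may be isomorphic (Example \ref{Example_DCF}). We will measure instead how much of a model lies near the roots of unity. The next theorem makes this possible. Applied to the multiplicative group of a field, it says that in a small theory no additional structure can cut the roots of unity of order $\ell^n$ into two large pieces.

\begin{MainTheorem}\label{Theorem_01}
Suppose that $T$ is small, $\ell$ is a prime, and $G$ is an abelian group interpretable without parameters such that $U_n=\{g\in G\mid g^{\ell^n}=1\}$ has exactly $\ell^n$ elements for every $n$. Then for every parameter-free formula $\phi(x,y)$ and every $\varepsilon>0$ there is $N$ such that each tuple $b$ satisfies one of the following:
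\begin{enumerate}[(1)]
\item $|\phi(U_n,b)|<\varepsilon\,\ell^n$ for all $n\geqslant N$;
\item $|\phi(U_n,b)|>(1-\varepsilon)\,\ell^n$ for all $n\geqslant N$.
\end{enumerate}
\end{MainTheorem}

The important point is that $N$ does not depend on $b$. It follows that the formulae satisfying (2) form a global type which is \emph{definable} over $\emptyset$. The idea of counting models by means of types approximated by constants, and of sequences of their realizations, is due to Pillay \cite{Pillay82} and Tanovi\'c \cite{Tan06,Tan11}; Section \ref{Section_weight} is an adaptation of it. In their setting the limit type may fail to be definable, as it does in Ehrenfeucht's example. Theorem \ref{Theorem_01} rules this out for roots of unity. Finite orbit arguments in countable type spaces were applied to small fields by Wagner \cite{Wagner} and Milliet \cite{Milliet07,Milliet13}. We apply them to limits of counting measures.

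Naming finitely many elements can turn an Ehrenfeucht theory into one with infinitely many countable models (Woodrow \cite{Woodrow}). Thus the restriction on parameters in Theorem \ref{Theorem_main} cannot be removed simply by naming them. Algebraic parameters are harmless (Corollary \ref{Corollary_rings}), but we do not answer the following.

\begin{Question}
Can an Ehrenfeucht theory interpret an infinite field using non-algebraic parameters?
\end{Question}

Section \ref{Section_prelim} fixes the notation and collects the facts that we need. In Section \ref{Section_01} we prove Theorem \ref{Theorem_01}. In Section \ref{Section_weight} we attach a weight to every finite tuple, show that it takes arbitrarily large finite values, and deduce Theorem \ref{Theorem_main}. Examples are given in Section \ref{Section_examples}.

\section{Preliminaries}\label{Section_prelim}

We work in a monster model $\Mon$ of $T$. Passing to $T^{eq}$ affects neither smallness nor the number of countable models, so we allow imaginary sorts and do not distinguish between definable and interpretable sets. The letters $b,b',e$ denote finite tuples and $y,y'$ finite tuples of variables. In a formula written as $\phi(x,b)$ all the parameters are displayed; $\phi(X,b)$ is the set of its solutions in $X$. We write $b\equiv b'$ for $\tp(b)=\tp(b')$. The space of complete types over $A$ in the variables $y$ is $S_y(A)$, and $[\phi]$ is its clopen subset determined by $\phi$. The theory $T$ is \emph{small} if every $S_y(\emptyset)$ is countable. A structure interpretable in a model of a small theory has a small theory.

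\begin{Fact}[\cite{Vaught}]\label{Fact_small}\leavevmode
\begin{enumerate}[(a)]
\item If $T$ is not small, then $I(T,\aleph_0)=2^{\aleph_0}$.
\item If $T$ is small, then for every $b$ there is a countable model $M_b$ prime over $b$. Every finite tuple of $M_b$ has an isolated type over $b$.
\end{enumerate}
\end{Fact}

\begin{Fact}\label{Fact_fields}\leavevmode
\begin{enumerate}[(a)]
\item (\cite{Wagner}) An infinite field whose theory is small is algebraically closed.
\item (\cite{Milliet07}) A division ring of positive characteristic whose theory is small is commutative.
\end{enumerate}
\end{Fact}

If $S_y(\emptyset)$ is countable, then each $q\in S_y(\emptyset)$ has an ordinal Cantor--Bendixson rank, and there is a formula $\chi\in q$ such that all the other types in $[\chi]$ have smaller rank.

A global type $\pp(x)$ is \emph{$\emptyset$-definable} if for every $\phi(x,y)$ there is a parameter-free formula $d\phi(y)$ such that $\phi(x,b)\in\pp$ if and only if $\models d\phi(b)$. A sequence $(u_1,\dots,u_n)$ is a \emph{Morley sequence in $\pp$} if $u_i\models\pp_{\restriction u_1\dots u_{i-1}}$ for all $i\leqslant n$.

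\subsection{Measures on countable type spaces}

Let $S$ be a countable Stone space. By a \emph{measure} on $S$ we mean a countably additive probability measure $\nu$ defined on all subsets of $S$. An \emph{atom} is a point of positive measure; note that $\nu(X)$ is the sum of the measures of the atoms in $X$. A sequence $(\nu_i)$ \emph{converges} to $\nu$ if $\nu_i(O)\to\nu(O)$ for every clopen $O\subseteq S$. The following lemma is standard.

\begin{Lemma}\label{Lemma_measures}
Let $S$ be a countable Stone space.
\begin{enumerate}[(a)]
\item Every sequence of measures on $S$ has a convergent subsequence.
\item Suppose that $(\nu_i)$ converges to $\nu$, that a group $\Gamma$ acts on $S$ by homeomorphisms, and that each $\gamma\in\Gamma$ preserves $\nu_i$ for all but finitely many $i$. Then every atom of $\nu$ has a finite $\Gamma$-orbit.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) There are countably many clopen sets, so along some subsequence $\nu_i(O)$ converges for each of them. The limit is finitely additive on clopen sets, and hence countably additive on them by compactness. It therefore extends uniquely to the $\sigma$-algebra that they generate. This $\sigma$-algebra contains the singletons, so it contains all subsets of $S$.

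(b) Each $\gamma\in\Gamma$ preserves $\nu$ on clopen sets, so by the uniqueness in (a) it preserves $\nu$. All points in the orbit of an atom thus have the same positive measure.
\end{proof}

\section{The zero-one law}\label{Section_01}

\begin{Definition}
Let $\ell$ be a prime. An abelian group $G$, written multiplicatively, \emph{has Pr\"ufer $\ell$-torsion} if $U_n=\{g\in G\mid g^{\ell^n}=1\}$ has exactly $\ell^n$ elements for every $n\in\omega$.
\end{Definition}

The multiplicative group of an algebraically closed field has Pr\"ufer $\ell$-torsion whenever $\ell$ is different from the characteristic.

\smallskip
\noindent{\bf Convention.} Until Subsection \ref{Subsection_proof}, $T$ is small and $G$ is a $\emptyset$-definable abelian group with Pr\"ufer $\ell$-torsion. The variables $x,x',z$ range over $G$. We use the following notation:
\begin{enumerate}[label=$\bullet$]
\item $U=\bigcup_{n\in\omega}U_n$, \ and \ $U_n^*=U_n\smallsetminus U_{n-1}$ for $n\geqslant1$;
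\item $d_n(X)=|X\cap U_n|/\ell^n$ for $X\subseteq G$, \ and \ $d_n(\phi(x,b))=d_n(\phi(U,b))$.
\end{enumerate}

\begin{Remark}\label{Remark_U}\leavevmode
\begin{enumerate}[(a)]
\item $U_n$ is a finite abelian $\ell$-group with a unique subgroup of order $\ell$ (for $n\geqslant 1$), so it is cyclic. Its set of generators is $U_n^*$, and $|U_n^*|\geqslant|U_n|/2$.
\item $U$ is the Pr\"ufer $\ell$-group. It is divisible, so it has no proper subgroup of finite index.
\item An automorphism of the group $U$ acts on each $U_n$ as a power map. Hence $\Aut(U)$ is abelian.
\item Each $U_n$ is finite and $\emptyset$-definable, so $d_n(\phi(x,b))$ depends only on $\phi$ and $\tp(b)$.
\end{enumerate}
\end{Remark}

\subsection{Types over the torsion}

Naming infinitely many algebraic elements may destroy smallness. We first check that this does not happen for $U$.

\begin{Lemma}\label{Lemma_multiplicity}
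Every $q\in S_y(\emptyset)$ has finitely many extensions in $S_y(U)$. In particular, $S_y(U)$ is countable.
\end{Lemma}
\begin{proof}
Let $E\subseteq S_y(U)$ be the set of extensions of $q$, and let $\Gamma\leqslant\Aut(U)$ consist of the restrictions to $U$ of automorphisms of $\Mon$. Then $\Gamma$ acts transitively on $E$ by homeomorphisms. Since $\Gamma$ is abelian, an element of $\Gamma$ that fixes one point of $E$ fixes all of them.

Fix $b\models q$, and choose a realization $b_r$ of each $r\in E$. We claim that the map $r\mapsto\tp(b,b_r)$ is injective. Suppose that $(b,b_r)\equiv(b,b_{r'})$, and let $\sigma\in\Aut(\Mon)$ fix $b$ and send $b_r$ to $b_{r'}$. Then $\sigma_{\restriction U}$ fixes the point $\tp(b/U)$ of $E$, and it maps $r$ to $r'$. Hence $r=r'$, which proves the claim.

By smallness, $E$ is countable. It is also nonempty and compact, so it has an isolated point. By transitivity all its points are isolated, and $E$ is finite.
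\end{proof}

In the next lemma we show that a definable set is, up to a small error, a union of cosets of any prescribed $U_m$. We say that $\phi(x,b)$ \emph{splits} a set if it holds of some, but not all, of its elements.

\begin{Lemma}\label{Lemma_cosets}
For all $\phi(x,y)$, $m\in\omega$ and $\eta>0$ there is $N$ such that for all $n\geqslant N$ and all $b$:
\[
d_n\bigl(\{s\in U\mid \phi(x,b)\text{ splits }sU_m\}\bigr)<\eta.
\]
\end{Lemma}
\begin{proof}
Let $\rho(x,y)$ be a formula saying that $\phi(\cdot\,,y)$ splits $xU_m$. If the lemma fails, then there are $n_0<n_1<\dots$ and tuples $b_i$ with $d_{n_i}(\rho(x,b_i))\geqslant\eta$. Let $\nu_i$ be the distribution of $\tp(s,b_i/U)$, where $s$ is uniformly distributed in $U_{n_i}$. This is a measure on $S_{xy}(U)$, a countable space by Lemma \ref{Lemma_multiplicity}. By Lemma \ref{Lemma_measures}(a) we may assume that $(\nu_i)$ converges to some $\nu$. Then $\nu([\rho])\geqslant\eta$, so $\nu$ has an atom $r=\tp(a,b/U)$ that contains $\rho$.

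The group $U$ acts on $S_{xy}(U)$ by homeomorphisms, via $\zeta\cdot\tp(a',b'/U)=\tp(\zeta a',b'/U)$. An element $\zeta$ preserves $\nu_i$ as soon as $\zeta\in U_{n_i}$. By Lemma \ref{Lemma_measures}(b), the stabilizer of $r$ has finite index in $U$, so it equals $U$ by Remark \ref{Remark_U}(b). Thus $(\zeta a,b)\equiv(a,b)$ for all $\zeta\in U$, and $\phi(x,b)$ does not split $aU_m$. This contradicts $\rho\in r$.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem_01}}

In Lemma \ref{Lemma_cosets} the subgroup $U_m$ is fixed while $n$ grows. We now need to compare two independent random elements, so we let a random generator of $U_n$ act by translation. Smallness will give invariance only under some power of this translation. Extracting roots will remove the power, at the price of an ambiguity that Lemma \ref{Lemma_cosets} controls.

\begin{Proposition}\label{Prop_independent}
For all $\phi(x,y)$ and $\varepsilon>0$ there is $N$ such that the following holds for all $n\geqslant N$ and all $b$. If $(s,s')$ is uniformly distributed in $U_n\times U_{n+1}^*$, then the probability that $\phi(s,b)$ and $\phi(s',b)$ have different truth values is less than $\varepsilon$.
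\end{Proposition}
\begin{proof}
Suppose not. Then there are $1\leqslant n_0<n_1<\dots$ and tuples $b_i$ such that the probability is at least $\varepsilon$ for each pair $(n_i,b_i)$. Put $\eta=\varepsilon/4$.

Let $\nu_i$ be the distribution of $\tp(u,v,b_i)$, where $(u,v)$ is uniformly distributed in $U_{n_i}\times U_{n_i}^*$. This is a measure on the countable space $S_{xx'y}(\emptyset)$, and we may assume that $(\nu_i)$ converges to some $\nu$. The $\emptyset$-definable bijection
\[
(u,v,b)\longmapsto(uv,v,b)
\]
induces a homeomorphism $\tau$ of $S_{xx'y}(\emptyset)$ which preserves every $\nu_i$. Choose a finite set $F$ of atoms of $\nu$ with $\nu(F)>1-\eta$. By Lemma \ref{Lemma_measures}(b), there is $h\geqslant1$ such that $\tau^h$ fixes $F$ pointwise. Write $h=\ell^{m-1}k$, where $m\geqslant1$ and $k$ is prime to $\ell$, and define:
\begin{align*}
\psi(x,y)&:=(\exists z)\bigl(z^{\ell^m}=x\land\phi(z,y)\bigr);\\
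\theta(x,x',y)&:=\bigwedge_{0\leqslant t<\ell^m}\bigl(\psi(x\,(x')^{t},y)\leftrightarrow\psi(x\,(x')^{t+h},y)\bigr).
\end{align*}
If $\tp(u,v,b)\in F$, then $(uv^h,v,b)\equiv(u,v,b)$, and so $\models\theta(u,v,b)$. Hence $\nu([\theta])>1-\eta$. Fix $i$ so large that $\nu_i([\theta])>1-\eta$, that $n_i\geqslant m$, and that $n_i$ is at least the number $N$ given by Lemma \ref{Lemma_cosets} for $\phi$, $m$ and $\eta$. Write $n=n_i$ and $b=b_i$.

Choose $s\in U_n$, \ $g\in U_{n+1}^*$ \ and \ $t\in\{0,\dots,\ell^m-1\}$ uniformly and independently, and put
\[
v=g^{\ell},\qquad u=s^{\ell^m}v^{-t},\qquad s'=sg^{k}.
\]
We establish three properties of these random elements.

\smallskip
(1) \ $(u,v)$ is uniformly distributed in $U_n\times U_n^*$.

\noindent
Raising to the $\ell$-th power maps $U_{n+1}^*$ onto $U_n^*$ with all fibers of size $\ell$, so $v$ is uniform in $U_n^*$. Now fix $g$. The element $s^{\ell^m}$ is uniform in $U_{n-m}$. Since $v$ generates $U_n$, the elements $v^{-t}$, $0\leqslant t<\ell^m$, represent each coset of $U_{n-m}$ in $U_n$ exactly once. Thus, for every value of $g$, the element $u$ is uniform in $U_n$. This proves (1).

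\smallskip
(2) \ $(s,s')$ is uniformly distributed in $U_n\times U_{n+1}^*$.

\noindent
Indeed, as $k$ is prime to $\ell$, for each $s\in U_n$ the map $g\mapsto sg^k$ permutes $U_{n+1}^*=U_{n+1}\smallsetminus U_n$.

\smallskip
(3) \ $uv^t=s^{\ell^m}$ \ and \ $uv^{t+h}=(s')^{\ell^m}$.

\noindent
The first equality is the definition of $u$. The second follows from it, because $v^h=g^{\ell h}=(g^k)^{\ell^m}$.

\smallskip
Consider the following three events:
\begin{enumerate}[label=$\bullet$]
\item $\theta(u,v,b)$ fails. By (1), this has probability less than $\eta$.
\item $\phi(x,b)$ splits $sU_m$. By Lemma \ref{Lemma_cosets}, this has probability less than $\eta$.
\item $\phi(x,b)$ splits $s'U_m$. By (2) and Lemma \ref{Lemma_cosets} applied to $n+1$, this has probability less than $2\eta$, because $U_{n+1}^*$ is at least half of $U_{n+1}$.
\end{enumerate}
Suppose that none of them occurs. From $\models\theta(u,v,b)$ and (3) we get $\models\psi(s^{\ell^m},b)\leftrightarrow\psi((s')^{\ell^m},b)$. The solutions of $z^{\ell^m}=s^{\ell^m}$ in $G$ form the coset $sU_m$, which is not split by $\phi(x,b)$. Therefore $\psi(s^{\ell^m},b)$ has the same truth value as $\phi(s,b)$. The same holds with $s'$ in place of $s$, so $\models\phi(s,b)\leftrightarrow\phi(s',b)$.

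We conclude that $\phi(s,b)$ and $\phi(s',b)$ differ with probability less than $4\eta=\varepsilon$. In view of (2), this contradicts the choice of $(n_i,b_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_01}]
We may assume $\varepsilon\leqslant1/4$. Let $N$ be given by Proposition \ref{Prop_independent}, and fix $b$ and $n\geqslant N$. Let $\alpha$ and $\beta$ be the proportions of elements satisfying $\phi(x,b)$ in $U_n$ and in $U_{n+1}^*$, respectively. Then
\[
\alpha(1-\beta)+\beta(1-\alpha)<\varepsilon.
\]
Suppose that $\alpha\leqslant1/2$. The left-hand side equals $\alpha+\beta(1-2\alpha)$, so $\alpha<\varepsilon$. It is also at least $\beta/2$, so $\beta<1/2$. Since $d_{n+1}(\phi(x,b))$ is a weighted average of $\alpha$ and $\beta$, we have shown:
\[
d_n(\phi(x,b))\leqslant\tfrac12\quad\text{implies}\quad d_n(\phi(x,b))<\varepsilon\ \text{ and }\ d_{n+1}(\phi(x,b))<\tfrac12.
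\]
By induction, if $d_N(\phi(x,b))\leqslant1/2$, then option (1) of the theorem holds. Otherwise, the same argument applied to $\lnot\phi$ gives option (2).
\end{proof}

By Theorem \ref{Theorem_01}, the sequence $(d_n(\phi(x,b))\mid n\in\omega)$ always converges to $0$ or to $1$.

\begin{Definition}
The \emph{limit type} of $U$ is \ $\pp(x)=\{\phi(x,b)\mid \lim_n d_n(\phi(x,b))=1\}$.
\end{Definition}

\begin{Corollary}\label{Corollary_definable}
$\pp$ is a complete, non-algebraic, $\emptyset$-definable global type.
\end{Corollary}
\begin{proof}
The set $\pp$ is closed under conjunctions, each of its formulae is satisfied in $U$, and it contains $\phi(x,b)$ or $\lnot\phi(x,b)$ for all $\phi$ and $b$. It contains no algebraic formula because $|U_n|\to\infty$. Finally, let $N$ be given by Theorem \ref{Theorem_01} for $\phi(x,y)$ and $\varepsilon=1/4$. Then $\phi(x,b)\in\pp$ if and only if $\phi(x,b)$ holds of more than half of the elements of $U_N$. As $U_N$ is finite and $\emptyset$-definable, this is expressed by a parameter-free formula in $b$.
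\end{proof}

\section{Weight}\label{Section_weight}

In this section we use $\pp$ to define an invariant of countable models. Call a set $X\subseteq U$ \emph{null} if $\lim_n d_n(X)=0$. Null sets are closed under subsets and finite unions, and $\phi(x,b)\notin\pp$ if and only if $\phi(U,b)$ is null.

\begin{Lemma}\label{Lemma_isolation}\leavevmode
\begin{enumerate}[(a)]
\item If $\phi(x,b)\notin\pp$, then the set $\bigcup_{b'\equiv b}\phi(U,b')$ is null.
\item If $\tp(b'/b)$ is isolated, then every realization of $\pp_{\restriction b}$ realizes $\pp_{\restriction b'}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The set $\phi(U,b')$ depends only on $\tp(b'/U)$. By Lemma \ref{Lemma_multiplicity}, the union therefore involves only finitely many distinct sets. Each of them is null by Remark \ref{Remark_U}(d).

(b) Let $\theta(y',b)$ isolate $\tp(b'/b)$ and let $u\models\pp_{\restriction b}$. Assuming $\phi(x,b')\notin\pp$, we need to prove $\models\lnot\phi(u,b')$. Put $\chi(x,b):=(\exists y')(\theta(y',b)\land\phi(x,y'))$. All solutions of $\theta(y',b)$ realize $\tp(b')$, so $\chi(U,b)$ is null by (a). Hence $\models\lnot\chi(u,b)$, and in particular $\models\lnot\phi(u,b')$.
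\end{proof}

\begin{Definition}\leavevmode
\begin{enumerate}[(a)]
\item The \emph{weight} $w(b)\in\omega\cup\{\infty\}$ of a finite tuple $b$ is the supremum of all $n$ for which there is a Morley sequence $(u_1,\dots,u_n)$ in $\pp$ such that no $u_i$ realizes $\pp_{\restriction b}$.
\item The \emph{weight} of a model $M$ is $w(M)=\sup\{w(b)\mid b\text{ is a finite tuple of }M\}$.
\end{enumerate}
\end{Definition}

\begin{Remark}\label{Remark_weight}\leavevmode
\begin{enumerate}[(a)]
\item Since $\pp$ is $\emptyset$-definable, $w(b)$ depends only on $\tp(b)$, so we may speak of the weight of a type over $\emptyset$. It follows that $w(M)\leqslant w(M')$ whenever $M$ embeds elementarily in $M'$.
\item If $b=(u_1,\dots,u_n)$ is itself a Morley sequence in $\pp$, then $w(b)\geqslant n$, because $x\neq u_i$ belongs to $\pp_{\restriction b}$ for all $i\leqslant n$.
\item If $\tp(b'/b)$ is isolated, then by Lemma \ref{Lemma_isolation}(b) a sequence witnessing $w(b')\geqslant n$ also witnesses $w(b)\geqslant n$. Hence $w(b')\leqslant w(b)$, and Fact \ref{Fact_small}(b) gives $w(M_b)=w(b)$.
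\end{enumerate}
\end{Remark}

We do not claim that all weights are finite. The definability of $\pp$ allows us to get around this: we will find types of large finite weight close to a type of infinite weight.

\begin{Proposition}\label{Prop_finite_weights}
For every $n\in\omega$ there is a finite tuple $b$ with $n\leqslant w(b)<\infty$.
\end{Proposition}
\begin{proof}
If all weights are finite, this follows from Remark \ref{Remark_weight}(b). Otherwise, choose $y$ such that $S_y(\emptyset)$ contains a type of infinite weight, and let $q$ have the least Cantor--Bendixson rank among the types of infinite weight in $S_y(\emptyset)$. There is $\chi(y)\in q$ such that all the other types in $[\chi]$ have smaller rank. They all have finite weight.

Let $e\models q$. Since $w(e)=\infty$, there is a Morley sequence $(u_1,\dots,u_{n+1})$ in $\pp$ none of whose members realizes $\pp_{\restriction e}$. For each $i\leqslant n+1$ choose $\phi_i(x,y)$ with $\models\phi_i(u_i,e)$ and $\phi_i(x,e)\notin\pp$. By Corollary \ref{Corollary_definable}, we can replace $\phi_i(x,y)$ by $\phi_i(x,y)\land\lnot d\phi_i(y)$ and so assume:
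\begin{equation}\tag{$\dagger$}\label{eq_uniform}
\phi_i(x,b)\notin\pp\quad\text{for all }b\text{ and all }i\leqslant n+1.
\end{equation}
Consider the formula
\[
\sigma(x,u_1,\dots,u_n):=(\exists y)\Bigl(\chi(y)\land\bigwedge_{1\leqslant i\leqslant n}\phi_i(u_i,y)\land\phi_{n+1}(x,y)\Bigr).
\]
It is satisfied by $u_{n+1}$, as witnessed by $e$, so it belongs to $\pp$. Thus $\sigma(U,u_1,\dots,u_n)$ is not null. On the other hand, $\bigcup_{e'\models q}\phi_{n+1}(U,e')$ is null by Lemma \ref{Lemma_isolation}(a). Choose $c\in U$ belonging to the first set and not to the second, and let $b$ witness the existential quantifier in $\sigma(c,u_1,\dots,u_n)$.

From $\models\phi_{n+1}(c,b)$ and the choice of $c$ we get $\tp(b)\neq q$. Since $\models\chi(b)$, the weight of $b$ is finite. For each $i\leqslant n$ we have $\models\phi_i(u_i,b)$, so by (\ref{eq_uniform}) the element $u_i$ does not realize $\pp_{\restriction b}$. Therefore $(u_1,\dots,u_n)$ witnesses $w(b)\geqslant n$.
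\end{proof}

\subsection{Proof of Theorem \ref{Theorem_main}}\label{Subsection_proof}

We now drop the convention of Section \ref{Section_01}. We have obtained the following result, in which no field is involved.

\begin{Theorem}\label{Theorem_groups}
Suppose that $T$ interprets, without parameters, an abelian group with Pr\"ufer $\ell$-torsion for some prime $\ell$. Then $I(T,\aleph_0)\geqslant\aleph_0$. If $T$ is small, then there are countable models $(N_i\mid i\in\omega)$, each prime over a finite tuple, such that $N_j$ does not embed elementarily in $N_i$ whenever $i<j$.
\end{Theorem}
\begin{proof}
By Fact \ref{Fact_small}(a), we may assume that $T$ is small. Proposition \ref{Prop_finite_weights} provides tuples $b_i$ of finite weights $w(b_0)<w(b_1)<\dots$. Put $N_i=M_{b_i}$. By Remark \ref{Remark_weight}(c) we have $w(N_i)=w(b_i)$, and the conclusion follows from Remark \ref{Remark_weight}(a).
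\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_main}]
Let $K$ be an infinite field interpretable without parameters. Again we may assume that $T$ is small. Then $K$ is algebraically closed by Fact \ref{Fact_fields}(a), so $K^\times$ has Pr\"ufer $\ell$-torsion for any prime $\ell$ different from the characteristic. Apply Theorem \ref{Theorem_groups}.
\end{proof}

\begin{Corollary}\label{Corollary_rings}
$I(T,\aleph_0)\geqslant\aleph_0$ holds whenever $T$ interprets an infinite integral domain or an infinite division ring over $\acl^{eq}(\emptyset)$.
\end{Corollary}
\begin{proof}
Let $R$ be the ring, and let $a$ be a finite tuple from $\acl^{eq}(\emptyset)$ over which it is interpreted. Each model of $T$ has only finitely many expansions to a model of the theory obtained by naming $a$. Hence we may name $a$ and assume that $R$ is interpreted without parameters. We may also assume that $T$ is small.

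If $R$ is an integral domain, then its field of fractions is interpretable without parameters. If $R$ is a division ring of characteristic zero, then its center is an infinite $\emptyset$-definable field. If $R$ is a division ring of positive characteristic, then it is a field by Fact \ref{Fact_fields}(b). In each case Theorem \ref{Theorem_main} applies.
\end{proof}

\section{Examples}\label{Section_examples}

\begin{Example}\label{Example_DCF}
(The weight in two classical theories.)

(a) Let $T$ be a completion of the theory of algebraically closed fields and let $G$ be the multiplicative group. Then $\pp$ is the generic type of the field. An element fails to realize $\pp_{\restriction b}$ exactly when it is algebraic over $b$, so $w(M)$ is the transcendence degree of $M$. Here $I(T,\aleph_0)=\aleph_0$, so the bound in Theorem \ref{Theorem_main} cannot be improved.

(b) Let $T$ be the theory of differentially closed fields of characteristic zero. Every countable model has infinite transcendence degree, so the underlying fields of the countable models are all isomorphic. The roots of unity lie in the field of constants, which is strongly minimal, and $\pp$ is its generic type. Thus $w(M)$ is the transcendence degree of the constants of $M$.
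\end{Example}

\begin{Example}
(Theorem \ref{Theorem_01} fails without smallness.)
Consider the complex field with a predicate for the reals. The set of numbers with positive real part is $\emptyset$-definable, and the proportion of $\ell^n$-th roots of unity that it contains tends to $1/2$.
\end{Example}

\begin{Example}
(In Theorem \ref{Theorem_01}, the groups $U_n$ cannot be replaced by an arbitrary increasing chain of finite $\emptyset$-definable subgroups.)
Let $V$ be the $\mathbb F_2$-vector space of finite subsets of $\mathbb Q$ under symmetric difference. Put $v(a)=\max a$ for $a\neq0$ and $v(0)=-\infty$, and write $a\preceq a'$ for $v(a)\leqslant v(a')$. Note that $v(a)=v(a')\neq-\infty$ implies $v(a+a')<v(a)$. Hence a one-dimensional extension of a finite subspace is generated by a vector with a new value, and it is determined by the position of that value. By back-and-forth, the theory of $(V,+,0,\preceq)$ eliminates quantifiers.

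Name the vectors $c_n=\{n\}$ for $n\in\omega$, and let $T$ be the resulting theory. We check that $T$ is small. Let $C$ be the span of the constants and let $W$ be the span of $C$ and a finite tuple $b$ in a model of $T$. Vectors with distinct values outside $v(C)$ are linearly independent modulo $C$, so $W$ has only finitely many new values and $v(W)$ is well ordered. Choosing one vector for each new value and adding the constants, we obtain a basis of $W$. The type of $b$ is determined by the positions of the new values among the $v(c_n)$ and by the coordinates of $b$ in this basis. There are only countably many possibilities.

The subgroups $V_n=\langle c_0,\dots,c_{n-1}\rangle$ are finite and $\emptyset$-definable. For every $n$, the formula $x\preceq c_n$ holds of all elements of $V_{n+1}$ and of exactly half of the elements of $V_{n+2}$. So the conclusion of Theorem \ref{Theorem_01} fails for this chain and the formula $x\preceq y$.
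\end{Example}

\end{document}
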